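\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}

\newcommand{\vertiii}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1
    \right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\expec}{\mathbb{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mydef}[theorem]{Definition}

\begin{document}

\title{The Wiener-Wintner double recurrence theorem without nilsystems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Assani, Duncan and Moore on the averages
\[ \frac1N\sum_{n=0}^{N-1} f_1(T^{an}x)f_2(T^{bn}x)e^{2\pi i nt},\qquad f_1,f_2\in L^2(\mu). \]
These converge for all $t$ outside one null set. If $T$ is ergodic, $a$ and $b$ are distinct and nonzero, and one of the functions is orthogonal to the Conze-Lesigne factor, then they tend to $0$ uniformly in $t$. Like the earlier proofs, ours starts from Bourgain's double recurrence theorem. Unlike them, it needs neither the Host-Kra structure theorem nor equidistribution on nilmanifolds. The main point is that, as functions of $t$, the averages form a Cauchy sequence in $L^2$ of a spectral measure, and so converge at each of its atoms. At all other frequencies they tend to $0$.
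\end{abstract}

\maketitle

\section{Historical Background}

By a \emph{system} $(X,\mathcal F,\mu,T)$ we mean a probability space with an invertible measure preserving transformation. It is \emph{standard} if $X$ is compact metrizable, $\mathcal F$ is the Borel $\sigma$-algebra, and $T$ is a homeomorphism. The subject begins with the following result from 1990.

\begin{theorem}[Bourgain \cite{Bourgain}]\label{Bourgain}
For every system, all $a,b\in\ZZ$ and all $f_1,f_2\in L^\infty(\mu)$, the averages
\[ \frac1N\sum_{n=0}^{N-1} f_1(T^{an}x)f_2(T^{bn}x) \]
converge for $\mu$-a.e.\ $x$.
\end{theorem}

Ergodicity is not required here; see also \cite{Krause}. We apply the theorem only to continuous functions on standard systems, where the general case follows at once from the ergodic one by ergodic decomposition.

Write $e(t)=e^{2\pi it}$ for $t\in\TT=\RR/\ZZ$, and put
\[ W_N(f_1,f_2,x,t)=\frac1N\sum_{n=0}^{N-1} f_1(T^{an}x)f_2(T^{bn}x)e(nt). \]
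In the spirit of Wiener and Wintner \cite{WW}, one asks for a single null set outside which these averages converge for every $t$. Duncan \cite{Duncan} obtained partial results for totally ergodic systems. The question was settled in 2014 in terms of the Conze-Lesigne factor $\mathcal Z_2$.

\begin{theorem}[Assani, Duncan, Moore \cite{ADM}]\label{ADM}
Consider a standard ergodic system, distinct nonzero integers $a,b$, and $f_1,f_2\in L^2(\mu)$.
\begin{enumerate}
\item If $f_1$ or $f_2$ lies in $\mathcal Z_2^\perp$, then $\sup_t|W_N(f_1,f_2,x,t)|\to0$ for $\mu$-a.e.\ $x$.
\item If $f_1$ and $f_2$ are $\mathcal Z_2$-measurable, then for $\mu$-a.e.\ $x$ the sequence $W_N(f_1,f_2,x,t)$ converges for every $t$.
\end{enumerate}
\end{theorem}

In \cite{ADM}, part (1) is derived from Theorem \ref{Bourgain} using van der Corput's inequality, an integral kernel for the $T^{b-a}$-invariant functions, and an estimate for averages along cubes. Part (2) rests on two further substantial results: the description of $\mathcal Z_2$ as an inverse limit of $2$-step nilsystems \cite{HostKra}, and Leibman's convergence theorem on nilmanifolds \cite{Leibman}.

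The theorem was later extended to polynomial phases \cite{AM}, to nilsequences \cite{ZKnil,Xiao}, and to return times \cite{ZKreturn}. The shortest proof we know is that of Zorin-Kranich \cite{ZKnil}, who obtains the uniform estimate by a brief induction. All of these works assume Theorem \ref{Bourgain}, and they all reach convergence for every $t$ through the structure theory of the Host-Kra factors.

\section{Introduction}

The purpose of this paper is to prove Theorem \ref{ADM} without that structure theory. The factor $\mathcal Z_2$ enters only through its definition, which we take in the same form as \cite{ADM}.

\begin{mydef}[Host, Kra \cite{HostKra}]\label{seminorms}
Let the system be ergodic. For real $f\in L^\infty(\mu)$, set $\Delta_hf=f\cdot f\circ T^h$ and
\[ \vertiii{f}_2^4=\lim_{H\to\infty}\frac1H\sum_{h=0}^{H-1}\left|\int\Delta_hf\,d\mu\right|^2,
\qquad
\vertiii{f}_3^8=\lim_{H\to\infty}\frac1H\sum_{h=0}^{H-1}\vertiii{\Delta_hf}_2^4 . \]
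The factor $\mathcal Z_2$ is characterized by the property that $\expec(f|\mathcal Z_2)=0$ exactly when $\vertiii f_3=0$.
\end{mydef}

With the notation
\[ \Omega(f_1,f_2)(x)=\limsup_{N\to\infty}\,\sup_{t\in\TT}|W_N(f_1,f_2,x,t)|, \]
we prove the following statement, which contains Theorem \ref{ADM}.

\begin{theorem}\label{Main}
Let $(X,\mathcal F,\mu,T)$ be a system, $a,b\in\ZZ$, and $f_1,f_2\in L^2(\mu)$.
\begin{enumerate}
\item (Uniform convergence) If $T$ is ergodic, $a$ and $b$ are distinct and nonzero, and $f_1$ or $f_2$ lies in $\mathcal Z_2^\perp$, then $\Omega(f_1,f_2)=0$ almost everywhere.
\item (Convergence for all frequencies) With no further hypothesis, for $\mu$-a.e.\ $x$ the sequence $W_N(f_1,f_2,x,t)$ converges for every $t\in\TT$.
\end{enumerate}
\end{theorem}

The condition on $a$ and $b$ in (1) is left implicit in \cite{ADM}, and it cannot be dropped. Let $f\in\mathcal Z_2^\perp$ be a coordinate function of the fair Bernoulli shift on $\{-1,1\}^\ZZ$. Then $|W_N(f_1,f_2,x,0)|=1$ if $(f_1,f_2)$ is $(f,f)$ when $a=b$, is $(f,1)$ when $a=0$, or is $(1,f)$ when $b=0$.

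The only deep result we use is Theorem \ref{Bourgain}, which is the case $t=0$ of (2) for bounded functions; we do not reprove it. The other tools are the ergodic theorems of Birkhoff and von Neumann and the existence of spectral measures. For a.e.\ $x$, the sequence $f_1(T^{an}x)f_2(T^{bn}x)$ has a spectral measure $\sigma_x$, and the proof consists of three observations about it.
\begin{itemize}
\item The averages at $t$ are asymptotically bounded by $\sigma_x(\{t\})^{1/2}$. This is classical.
\item Under the hypotheses of (1), $\sigma_x$ has no atoms.
\item The functions $t\mapsto W_N(f_1,f_2,x,t)$ always form a Cauchy sequence in $L^2(\sigma_x)$, and hence converge at every atom.
\end{itemize}
The third observation replaces the structure theorem and Leibman's theorem. It also makes (2) independent of (1), since the functions are never split along a factor.

The closest earlier argument is in \cite[Sections 3 and 4]{ZKreturn}. There Zorin-Kranich uses the measures that we call $\nu_x$, compares marginals of a Furstenberg self-joining \cite{Furstenberg} with the product measure, and applies Theorem \ref{Bourgain} on that joining to the same two functions as we do in Section \ref{sec:all}. He does this to show that a certain limit vanishes when $f_1$ or $f_2$ lies in $\mathcal Z_2^\perp$, and he treats the remaining case with the structure theorem. What we add is that the mere existence of this limit already yields (2). The spectral link between weighted averages and exponential sums is classical; see \cite{BellowLosert}. Our proof of (1) follows the two-step differencing scheme of \cite{ADM,ZKnil}, with a positivity argument in place of the integral kernel, the cubic averages and the modified seminorms.

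Section \ref{sec:ineq} states three elementary inequalities. Section \ref{sec:reduction} reduces the theorem to continuous functions and introduces $\nu_x$ and $\sigma_x$. Parts (1) and (2) are proved in Sections \ref{sec:uniform} and \ref{sec:all}. Since $W_N$ is bilinear and $\mathcal Z_2^\perp$ is closed under taking real and imaginary parts, we assume from now on that $f_1$ and $f_2$ are real-valued.

\section{Some Inequalities}\label{sec:ineq}

The three lemmas of this section are well known, and each is proved in the appendix. We say that $(u_n)_{n\in\ZZ}$ has \emph{mean} $L$ if both $\frac1N\sum_{n=0}^{N-1}u_n$ and $\frac1N\sum_{n=0}^{N-1}u_{-n}$ tend to $L$.

\begin{lemma}\label{dilation}
Let $(u_n)$ and $(v_n)$ be nonnegative sequences, and let $a,b$ be nonzero integers. If $(u_n)$ has mean $L$, then
\begin{equation}\label{dil1}
\limsup_{N\to\infty}\frac1N\sum_{n=0}^{N-1}u_{an}\le|a|L.
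\end{equation}
If $(u_n^2)$ and $(v_n^2)$ have means $L$ and $L'$, then
\begin{equation}\label{dil2}
\limsup_{N\to\infty}\frac1N\sum_{n=0}^{N-1}u_{an}v_{bn}\le(|ab|LL')^{1/2}.
\end{equation}
\end{lemma}

Next, let $(Y,\nu,U)$ be a standard system and let $F\in C(Y)$ be real. The \emph{spectral measure} of $F$ is the finite positive measure $\sigma$ on $\TT$ with
\[ \hat\sigma(h):=\int e(hs)\,d\sigma(s)=\int F\cdot F\circ U^h\,d\nu\qquad(h\in\ZZ). \]
Expanding the squares shows that, for every finitely supported complex sequence $(\alpha_n)$,
\begin{equation}\label{isometry}
\int\Big|\sum_n\alpha_nF\circ U^n\Big|^2d\nu=\int\Big|\sum_n\alpha_ne(ns)\Big|^2d\sigma(s).
\end{equation}
A point $y\in Y$ is \emph{generic} for $\nu$ if $\frac1N\sum_{n=0}^{N-1}G(U^ny)\to\nu(G):=\int G\,d\nu$ for all $G\in C(Y)$. The following lemma is a form of van der Corput's inequality; compare \cite{CKM} for \eqref{atom} and \cite{Assani} for \eqref{uniform}.

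\begin{lemma}\label{spectral}
Let $y$ be generic for $\nu$, and put $w_N(t)=\frac1N\sum_{n=0}^{N-1}F(U^ny)e(nt)$. Then
\begin{align}
\limsup_{N\to\infty}|w_N(t)|^2&\le\sigma(\{t\})\qquad\text{for every }t\in\TT,\label{atom}\\
\limsup_{N\to\infty}\,\sup_{t\in\TT}|w_N(t)|^4&\le\liminf_{H\to\infty}\frac1H\sum_{h=0}^{H-1}|\hat\sigma(h)|^2.\label{uniform}
\end{align}
\end{lemma}

The last inequality will allow us to pass from bounded to square integrable functions.

\begin{lemma}\label{L2bound}
For every system, all $a,b\in\ZZ$ and all $f_1,f_2\in L^2(\mu)$, we have $\int\Omega(f_1,f_2)\,d\mu\le\|f_1\|_2\|f_2\|_2$.
\end{lemma}

\section{Reduction to continuous functions}\label{sec:reduction}

\begin{lemma}\label{reduction}
It suffices to prove Theorem \ref{Main} for continuous functions on standard systems.
\end{lemma}

\begin{proof}
Suppose first that $|f_1|,|f_2|\le M$. The map $\pi(x)=(f_1(T^nx),f_2(T^nx))_{n\in\ZZ}$ is a factor map onto the shift on $([-M,M]^2)^\ZZ$ with the measure $\pi_*\mu$. This is a standard system, it is ergodic if $T$ is, and $f_i=g_i\circ\pi$ for continuous coordinate functions $g_i$. We have $W_N(f_1,f_2,x,t)=W_N(g_1,g_2,\pi x,t)$, and in the ergodic case $\vertiii{f_i}_3=\vertiii{g_i}_3$ by Definition \ref{seminorms}. So the theorem holds for bounded functions.

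For $f_1,f_2\in L^2(\mu)$, choose bounded real functions $f_{i,j}$ converging to $f_i$ in $L^2(\mu)$. In part (1), if $f_i\in\mathcal Z_2^\perp$, replace $f_{i,j}$ by $f_{i,j}-\expec(f_{i,j}|\mathcal Z_2)$, which is bounded, lies in $\mathcal Z_2^\perp$, and still converges to $f_i$. By bilinearity,
\[ \limsup_{N\to\infty}\,\sup_t|W_N(f_1,f_2,x,t)-W_N(f_{1,j},f_{2,j},x,t)|\le\delta_j(x), \]
where $\delta_j=\Omega(f_1-f_{1,j},f_2)+\Omega(f_{1,j},f_2-f_{2,j})$. Lemma \ref{L2bound} gives $\int\delta_j\,d\mu\to0$, so $\inf_j\delta_j=0$ almost everywhere. Take $x$ such that $\inf_j\delta_j(x)=0$ and the conclusion holds at $x$ for each of the countably many pairs $(f_{1,j},f_{2,j})$. In part (1) we get $\Omega(f_1,f_2)(x)\le\delta_j(x)$ for all $j$. In part (2), for every $t$, any two limit points of the bounded sequence $W_N(f_1,f_2,x,t)$ are within $2\delta_j(x)$ of each other for all $j$. Both conclusions follow.
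\end{proof}

In Sections \ref{sec:uniform} and \ref{sec:all}, the system is standard and $f_1,f_2$ are real and continuous. Set
\[ U=T^a\times T^b,\qquad F=f_1\otimes f_2,\qquad\text{so that}\qquad W_N(f_1,f_2,x,t)=\frac1N\sum_{n=0}^{N-1}F(U^n(x,x))e(nt). \]
Let $X_0$ be the set of $x$ for which the limit
\begin{equation}\label{nu}
\nu_x(G)=\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}G(U^n(x,x))
\end{equation}
exists for every $G\in C(X^2)$. Countably many products $g_1\otimes g_2$ span a dense subspace of $C(X^2)$, so $X_0$ is Borel, and $\mu(X_0)=1$ by Theorem \ref{Bourgain}. For $x\in X_0$, formula \eqref{nu} defines a $U$-invariant probability measure $\nu_x$ on $X^2$. It depends measurably on $x$, and $(x,x)$ is generic for it. Since $U$ commutes with $T\times T$, the set $X_0$ is $T$-invariant and
\begin{equation}\label{equivariance}
\nu_{Tx}=(T\times T)_*\nu_x .
\end{equation}
We write $\sigma_x$ for the spectral measure of $F$ in $(X^2,\nu_x,U)$. For each $x\in X_0$, Lemma \ref{spectral} applies with $\sigma=\sigma_x$ and $w_N(t)=W_N(f_1,f_2,x,t)$.

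\section{Case when $f_1\in\mathcal Z_2^\perp$ or $f_2\in\mathcal Z_2^\perp$}\label{sec:uniform}

Here $T$ is ergodic and $a,b$ are distinct and nonzero. Part (1) of Theorem \ref{Main} is a consequence of the following estimate, whose right side vanishes when either function lies in $\mathcal Z_2^\perp$.

\begin{theorem}\label{estimate}
We have
\[ \int\Omega(f_1,f_2)^4\,d\mu\le|ab(a-b)|\,\vertiii{f_1}_3^4\,\vertiii{f_2}_3^4 . \]
\end{theorem}

By \eqref{uniform}, we need to bound the Fourier coefficients of $\sigma_x$. The next lemma does so by comparing the average of the measures $\nu_x$ with $\mu\otimes\mu$.

\begin{lemma}\label{correlation}
For real $g_1,g_2\in C(X)$,
\[ \int\nu_x(g_1\otimes g_2)^2\,d\mu(x)\le|a-b|\,|ab|^{1/2}\,\vertiii{g_1}_2^2\,\vertiii{g_2}_2^2 . \]
\end{lemma}

\begin{proof}
For $\Psi\in C(X^2)$, the sequence $u_n=\int\Psi(x,T^nx)\,d\mu(x)$ has mean $\int\Psi\,d(\mu\otimes\mu)$. For product functions this is the ergodicity of $T$, and the general case follows by uniform approximation. If $\Psi\ge0$, then \eqref{nu}, bounded convergence, the invariance of $\mu$ and \eqref{dil1} give
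\begin{equation}\label{domination}
\int\nu_x(\Psi)\,d\mu(x)=\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}u_{(b-a)n}\le|a-b|\int\Psi\,d(\mu\otimes\mu).
\end{equation}

Now put $G=g_1\otimes g_2$ and $G_K=\frac1K\sum_{k=0}^{K-1}G\circ U^k$. As $\nu_x$ is $U$-invariant, $\nu_x(G)^2=\nu_x(G_K)^2\le\nu_x(G_K^2)$. Taking $\Psi=G_K^2$ in \eqref{domination}, we obtain
\[ \int\nu_x(G)^2\,d\mu(x)\le|a-b|\,\|G_K\|_{L^2(\mu\otimes\mu)}^2\qquad\text{for every }K. \]
By the mean ergodic theorem, $G_K$ converges in $L^2(\mu\otimes\mu)$ to the orthogonal projection $PG$ of $G$ onto the $U$-invariant functions. Moreover,
\[ \|PG\|^2=\langle PG,G\rangle=\lim_{K\to\infty}\frac1K\sum_{k=0}^{K-1}\int\Delta_{ak}g_1\,d\mu\int\Delta_{bk}g_2\,d\mu\le|ab|^{1/2}\,\vertiii{g_1}_2^2\,\vertiii{g_2}_2^2 . \]
The last step is \eqref{dil2} for the even sequences $k\mapsto|\int\Delta_kg_i\,d\mu|$, whose squares have means $\vertiii{g_i}_2^4$.
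\end{proof}

\begin{proof}[Proof of Theorem \ref{estimate}]
By definition, $\hat\sigma_x(h)=\nu_x(\Delta_{ah}f_1\otimes\Delta_{bh}f_2)$. Using \eqref{uniform}, Fatou's lemma and Lemma \ref{correlation}, we find
\begin{align*}
\int\Omega(f_1,f_2)^4\,d\mu
&\le\liminf_{H\to\infty}\frac1H\sum_{h=0}^{H-1}\int|\hat\sigma_x(h)|^2\,d\mu(x)\\
&\le|a-b|\,|ab|^{1/2}\limsup_{H\to\infty}\frac1H\sum_{h=0}^{H-1}\vertiii{\Delta_{ah}f_1}_2^2\,\vertiii{\Delta_{bh}f_2}_2^2 .
\end{align*}
The sequences $h\mapsto\vertiii{\Delta_hf_i}_2^2$ are even, because $\Delta_{-h}f_i=(\Delta_hf_i)\circ T^{-h}$, and their squares have means $\vertiii{f_i}_3^8$. By \eqref{dil2}, the last upper limit is at most $|ab|^{1/2}\vertiii{f_1}_3^4\vertiii{f_2}_3^4$.
\end{proof}

\section{Case when $f_1$ and $f_2$ are arbitrary}\label{sec:all}

We turn to part (2), which includes the case $f_1,f_2\in L^2(\mathcal Z_2)$. In this section $T$ need not be ergodic, and $a,b$ are any integers. We abbreviate $W_N(f_1,f_2,x,t)$ to $W_N(x,t)$.

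\begin{theorem}\label{Cauchy}
For $\mu$-a.e.\ $x$, the functions $W_N(x,\cdot)$ form a Cauchy sequence in $L^2(\sigma_x)$.
\end{theorem}

\begin{proof}
Define a probability measure on $X^3$ by
\[ \lambda=\int\delta_x\otimes\nu_x\,d\mu(x). \]
By \eqref{equivariance} and the invariance of $\mu$, it is invariant under $S=T\times T\times T$. Consider the continuous functions
\[ G_1(x,y,z)=f_1(x)f_1(y),\qquad G_2(x,y,z)=f_2(x)f_2(z). \]
Their double recurrence averages in the system $(X^3,\lambda,S)$ are
\[ A_N(x,y,z)=\frac1N\sum_{n=0}^{N-1}G_1(S^{an}(x,y,z))\,G_2(S^{bn}(x,y,z))=\frac1N\sum_{n=0}^{N-1}F(U^n(x,x))\,F(U^n(y,z)). \]
By Theorem \ref{Bourgain}, these converge $\lambda$-almost everywhere. Hence, for $\mu$-a.e.\ $x$, the uniformly bounded functions $A_N(x,\cdot,\cdot)$ converge $\nu_x$-almost everywhere, and therefore in $L^2(\nu_x)$.

For fixed $x$, the function $A_N(x,\cdot,\cdot)$ is a linear combination of the functions $F\circ U^n$, and $W_N(x,\cdot)$ is the combination of the characters $s\mapsto e(ns)$ with the same coefficients. So \eqref{isometry} gives
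\[ \|W_N(x,\cdot)-W_M(x,\cdot)\|_{L^2(\sigma_x)}=\|A_N(x,\cdot,\cdot)-A_M(x,\cdot,\cdot)\|_{L^2(\nu_x)}, \]
and the right side tends to $0$ as $M,N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}(2)]
Fix $x\in X_0$ for which the conclusion of Theorem \ref{Cauchy} holds, and let $t\in\TT$ be arbitrary. If $\sigma_x(\{t\})=0$, then $W_N(x,t)\to0$ by \eqref{atom}. If $\sigma_x(\{t\})>0$, then
\[ |W_N(x,t)-W_M(x,t)|\le\sigma_x(\{t\})^{-1/2}\,\|W_N(x,\cdot)-W_M(x,\cdot)\|_{L^2(\sigma_x)}\longrightarrow0 \]
as $M,N\to\infty$. In both cases $W_N(x,t)$ converges.
\end{proof}

\noindent\textbf{Remark:} The relevant frequencies can vary with $x$, so (2) does not follow by treating countably many values of $t$ one at a time. For example, let $T(u,v)=(u+\alpha,v+2u+\alpha)$ on $\TT^2$ with $\alpha$ irrational, and take the complex functions $f_1=e(4v)$ and $f_2=e(-v)$. At $x=(u,v)$ we have $f_1(T^nx)f_2(T^{2n}x)=e(3v+4nu)$, so the limit is nonzero exactly at $t=-4u$. Earlier proofs control such moving frequencies through an algebraic model of the system. Theorem \ref{Cauchy} handles all of them at once, without locating them.

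\section*{Appendix}

It remains to verify the inequalities of Section \ref{sec:ineq}.

\begin{proof}[Proof of Lemma \ref{dilation}]
If $\varepsilon$ is the sign of $a$, then $\sum_{n=0}^{N-1}u_{an}\le\sum_{m=0}^{|a|N-1}u_{\varepsilon m}$, which gives \eqref{dil1}. For \eqref{dil2}, use the Cauchy-Schwarz inequality and apply \eqref{dil1} to $(u_n^2)$ and $(v_n^2)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{spectral}]
We first show that
\begin{equation}\label{moving}
\limsup_{j\to\infty}|w_{N_j}(t_j)|^2\le\sigma(\{t\})\qquad\text{whenever }N_j\to\infty\text{ and }t_j\to t.
\end{equation}
Fix $H$ and put $F_{H,t}=\frac1H\sum_{h=0}^{H-1}e(ht)F\circ U^h$. Shifting the range of summation in $w_N$ by $h$ and averaging over $0\le h<H$, we see that, uniformly in $t$,
\[ \Big|w_N(t)-\frac1N\sum_{n=0}^{N-1}e(nt)F_{H,t}(U^ny)\Big|\le\frac{2H\|F\|_\infty}{N}. \]
Also, $F_{H,t_j}\to F_{H,t}$ uniformly on $Y$. The Cauchy-Schwarz inequality and the genericity of $y$ therefore give
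\[ \limsup_{j\to\infty}|w_{N_j}(t_j)|^2\le\int|F_{H,t}|^2\,d\nu=\int\Big|\frac1H\sum_{h=0}^{H-1}e(h(s-t))\Big|^2d\sigma(s). \]
The equality is \eqref{isometry} applied to $F_{H,-t}=\overline{F_{H,t}}$. As $H\to\infty$, the right side tends to $\sigma(\{t\})$ by bounded convergence. This proves \eqref{moving}, and in particular \eqref{atom}.

For \eqref{uniform}, choose $N_j\to\infty$ and $t_j$ along which the left side is attained in the limit. By compactness we may assume that $t_j\to t$, so the left side is at most $\sigma(\{t\})^2$ by \eqref{moving}. Bounded convergence also gives $\sigma(\{t\})=\lim_{H\to\infty}\frac1H\sum_{h=0}^{H-1}\hat\sigma(h)e(-ht)$, and the Cauchy-Schwarz inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L2bound}]
We have
\[ \sup_t|W_N(f_1,f_2,x,t)|^2\le\Big(\frac1N\sum_{n=0}^{N-1}|f_1(T^{an}x)|^2\Big)\Big(\frac1N\sum_{n=0}^{N-1}|f_2(T^{bn}x)|^2\Big). \]
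By Birkhoff's theorem for $T^a$ and $T^b$, the two factors converge almost everywhere to functions $\phi_1,\phi_2$ with $\int\phi_i\,d\mu=\|f_i\|_2^2$. Thus $\int\Omega(f_1,f_2)\,d\mu\le\int(\phi_1\phi_2)^{1/2}\,d\mu\le\|f_1\|_2\|f_2\|_2$.
\end{proof}

\end{document}
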